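\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\cantor}{{{}^\omega 2}}
\newcommand{\ctble}{\mathscr{P}_{\omega_1}(\reals)}
\newcommand{\analytic}{\mathbf{\Sigma}^1_1}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\E}{\mathrel{E}}

\begin{document}

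\title{Pinned Names and Equality of Countable Sets of Reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $=^+$ be equality of range on sequences of reals. Kechris asked whether $=^+$ Borel reduces to every unpinned Borel equivalence relation. Zapletal showed that in $\mathsf{ZFC}$ it does not. Nevertheless, $\mathsf{ZFC}$ proves that pinned names characterize $=^+$: If $E$ is Borel, then ${=^+} \leq_B E$ if and only if the pinned cardinal of $E$ exceeds $2^{\aleph_0}$ in every generic extension, if and only if it does so after adding $\beth_{\omega_1}$ Cohen reals.

Under $\mathsf{ZF + AD^+ + V = L(\mathscr{P}(\reals))}$, the original question has a positive answer. This follows from a dichotomy under $\mathsf{AD}^+$ for arbitrary equivalence relations $E$ on $\reals$: There is a function sending each $\sigma$ in some club of countable sets of reals to an $E$-class disjoint from $\sigma$ if and only if $\omega_1$ or $\ctble$ injects into $\reals/E$.
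\end{abstract}

\maketitle

\section{Introduction}

The problem studied here is whether pinned names can tell exactly which equivalence relations lie above equality of countable sets of reals.

For $x, y \in {}^\omega\reals$, let $x =^+ y$ if and only if $\ran x = \ran y$. Any two generic enumerations of the ground model reals are $=^+$-related, but they are related to nothing in the ground model. An equivalence relation with a name of this kind is called unpinned. The notion was isolated in \cite{KR} from an argument of Hjorth. It is the usual way of showing that $=^+$ does not Borel reduce to a given equivalence relation. Kechris asked whether it always works: does $=^+$ reduce to every unpinned Borel equivalence relation? (See \cite{Kanovei} Chapter 17.)

Zapletal \cite{Zapletal} found a counterexample in $\mathsf{ZFC}$. Its pinned names can all be realized by forcings of size $\aleph_1$, whereas $=^+$ needs forcings of size $2^{\aleph_0}$. This led to the pinned cardinal $\kappa(E)$ (see Definition \ref{pins}). Larson and Zapletal \cite{LZ} produced Borel equivalence relations whose pinned cardinals are, provably in $\mathsf{ZFC}$, cofinal in $\aleph_{\omega_1}$. Further examples appear in \cite{PS}. In each case, $=^+$ is excluded by enlarging the continuum beyond $\kappa(E)$. The closest positive result is also from \cite{LZ}: Kechris's question has a positive answer in the choiceless Solovay model derived from a measurable cardinal.

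This leaves two forms of the question, for which no earlier answer seems to be known. In $\mathsf{ZFC}$, does a comparison of pinned cardinals account for every failure of ${=^+} \leq_B E$? Under determinacy, is the original statement true? Both answers are positive. Section \ref{cohen} treats the first.

\medskip\noindent\textbf{Corollary \ref{characterization}}
\textit{$(\mathsf{ZFC})$ For a Borel equivalence relation $E$, the following are equivalent: (1) ${=^+} \leq_B E$. (2) $\kappa(E) > 2^{\aleph_0}$ in every generic extension. (3) $\kappa(E) > 2^{\aleph_0}$ after adding $\beth_{\omega_1}$ Cohen reals.}
\medskip

In particular, it is consistent with $\mathsf{ZFC}$ that $=^+$ is the least Borel equivalence relation whose pinned cardinal exceeds $\aleph_{\omega_1}$. By the examples above, no smaller cardinal can serve here. Section \ref{determinacy} treats the second question.

\medskip\noindent\textbf{Theorem \ref{unpinned AD}}
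\textit{Assume $\mathsf{ZF + AD^+ + V = L(\mathscr{P}(\reals))}$. A $\analytic$ equivalence relation $E$ is unpinned if and only if ${=^+} \leq_B E$ or $\omega_1$ injects into $\reals/E$. A Borel equivalence relation $E$ is unpinned if and only if ${=^+} \leq_B E$.}
\medskip

This applies to $L(\reals)$ whenever it satisfies $\mathsf{AD}$. It is derived from a theorem with no restriction on the complexity of $E$. A diagonalizer for $E$ is a function that takes each $\sigma$ in some club of countable sets of reals to an $E$-class disjoint from $\sigma$.

\medskip\noindent\textbf{Theorem \ref{diagonalizer dichotomy}}
\textit{$(\mathsf{ZF + AD^+})$ For any equivalence relation $E$ on $\reals$, the following are equivalent: (1) $E$ has a diagonalizer. (2) $\omega_1$ injects into $\reals/E$ or ${=^+} \leq_B E$. (3) $\omega_1$ or $\ctble$ injects into $\reals/E$.}
\medskip

One step of the method, Fact \ref{class of model}, comes from Chan \cite{Chan}. He showed that in natural models of $\mathsf{AD}^+$, a $\analytic$ equivalence relation coded in $\HOD$ has an ordinal definable class without ordinal definable elements exactly when it is unpinned in $\HOD$. His proof translates between classes and names. A pinned name in a countable model determines a single class, and a definable class is represented by a pinned name in an inner model of $\mathsf{ZFC}$. Here the model is allowed to vary with a countable set of reals. The associated class then either varies generically, which produces a copy of $=^+$, or does not depend on the set. In the second case it is represented by a name that is too small.

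Several other ingredients are borrowed. The alternative between variation and constancy is due to Kanovei, Sabok, and Zapletal \cite{KSZ} for $\analytic$ equivalence relations. Symmetric collapse extensions are used for a similar purpose in the Solovay model theorem of \cite{LZ}. The passage from a large set in a Cohen extension to a perfect one by indiscernibles follows the pattern of Shelah \cite{Shelah}. Diagonalizers are modeled on Friedman's Borel diagonalization theorems \cite{Friedman}.

\section{Pinned Names and Countable Sets of Reals}\label{pinned}

$\reals$ denotes ${}^\omega\omega$, and $\ctble$ is the set of countable subsets of $\reals$. All equivalence relations are on $\reals$ or a space Borel isomorphic to it. $F \leq_B E$ means that some Borel function reduces $F$ to $E$. For Borel $E$ and $F$, this is a $\mathbf{\Sigma}^1_2$ statement and hence is absolute. The standard results on Baire category used below can be found in \cite{Kechris}.

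\begin{definition}\label{pins}
(\cite{LZ} Chapter 2) Let $E$ be a $\analytic$ equivalence relation. A \emph{pin} is a pair $(\bbP,\tau)$ where $\tau$ is a $\bbP$-name for a real and $\bbP \times \bbP \Vdash \tau_{\mathrm{left}} \E \tau_{\mathrm{right}}$. Two pins $(\bbP,\tau)$ and $(\bbP',\tau')$ are \emph{equivalent} if $\bbP \times \bbP' \Vdash \tau \E \tau'$. A pin is \emph{trivial} if $\bbP \Vdash \tau \E \check y$ for some real $y$. $E$ is \emph{unpinned} if it has a nontrivial pin.

Under $\mathsf{ZFC}$, the \emph{pinned cardinal} $\kappa(E)$ is the least uncountable $\kappa$ such that every pin is equivalent to a pin on a forcing of size less than $\kappa$.
\end{definition}

Equivalence of pins is transitive, and it persists to generic extensions.

\begin{fact}\label{stern}
$(\mathsf{ZFC})$ (\cite{LZ} Section 2.5, by the method of Stern \cite{Stern}) If $E$ is Borel, then $\kappa(E) < \beth_{\omega_1}$.
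\end{fact}

The next fact is the step from names to classes used in \cite{Chan}.

\begin{fact}\label{class of model}
Let $E$ be $\analytic$. Let $N$ be a countable $\omega$-model of a large enough fragment of $\mathsf{ZF}$ which contains the code of $E$ and in which $(\bbP,\tau)$ is a pin. Then the reals $\tau[H]$, where $H \subseteq \bbP$ is generic over $N$, all belong to one $E$-class.
\end{fact}

\begin{proof}
Given $H$ and $H'$, let $J$ be generic over both $N[H]$ and $N[H']$. True $\analytic$ statements of an $\omega$-model are true in $V$. So $\tau[H] \E \tau[J] \E \tau[H']$.
\end{proof}

\begin{fact}\label{easy direction}
Suppose $E$ is $\analytic$ and ${=^+} \leq_B E$. Then $E$ is unpinned. Under $\mathsf{ZFC}$, $\kappa(E) > 2^{\aleph_0}$.
\end{fact}

\begin{proof}
Let $g$ be a Borel reduction. It remains one in generic extensions by Shoenfield absoluteness. Let $\dot e$ name the generic enumeration of $\reals^V$ added by $\Coll(\omega,\reals)$. Then $g(\dot e)$ gives a pin. Suppose $(\bbP,\tau)$ is an equivalent pin. By $\analytic$ absoluteness, $\bbP$ forces that $g(x) \E \tau$ for some $x$. Such an $x$ enumerates $\reals^V$. So $\bbP$ makes $\reals^V$ countable, and both statements follow.
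\end{proof}

For $\analytic$ equivalence relations, the following lemma is essentially \cite{KSZ} Theorem 6.24. A proof is included since it is also needed for arbitrary equivalence relations.

\begin{lemma}\label{generic dichotomy}
Let $E$ be an equivalence relation on $\reals$. Assume either $\mathsf{ZFC}$ and that $E$ is Borel, or $\mathsf{ZF + AD^+}$. Let $Y$ be a nonempty Polish space without isolated points, and let $C \subseteq {}^\omega Y$ be a comeager Borel set. Suppose $f : C \to \reals$ is Borel and $f(x) \E f(y)$ whenever $x,y \in C$ have the same range. Then either ${=^+} \leq_B E$ or $f$ maps a comeager set into one $E$-class.
\end{lemma}

\begin{proof}
Assume the second alternative fails. By the Kuratowski--Ulam theorem, it is not the case that $f(x) \E f(y)$ for comeager many $(x,y)$. Shrink $C$ so that it is invariant under finitely supported permutations of $\omega$. Let $x \oplus y$ be the result of interleaving $x$ and $y$. Define $D_1 = C$ and
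\begin{align*}
D_2 &= \{(x,y) : x,\ x \oplus y \in C \wedge \neg(f(x \oplus y) \E f(x))\},\\
D_3 &= \{(x,y,z) : x \oplus y,\ x \oplus z \in C \wedge \neg(f(x \oplus y) \E f(x \oplus z))\}.
\end{align*}
These sets have the Baire property and are invariant under finitely supported permutations of each sequence separately. So each is meager or comeager. If $D_2$ were meager, then for comeager many $(x,y)$,
$$f(x) \E f(x \oplus y) \E f(y \oplus x) \E f(y).$$
If $D_3$ were meager, then for comeager many $(x,y,z,w)$,
$$f(x \oplus y) \E f(x \oplus z) \E f(z \oplus x) \E f(z \oplus w).$$
Both contradict the assumption, since $\oplus$ is a homeomorphism. Thus for $k = 1,2,3$, there are dense open sets $U^k_n \subseteq ({}^\omega Y)^k$ with $\bigcap_n U^k_n \subseteq D_k$.

For each $m$, the projection of $U^k_n$ to $({}^mY)^k$ is dense open. By Mycielski's theorem, there is a Cantor set $K \subseteq {}^\omega Y$ with the following properties. Each $p \in K$ has dense range. The points $p(i)$, for $(p,i) \in K \times \omega$, are pairwise distinct. Every injective tuple of these points belongs to all of the above projections of the corresponding length. For $A \subseteq K$, let $S(A) = \bigcup_{p \in A} \ran p$.

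Claim: Suppose $A_1, \dots, A_k \subseteq K$ are pairwise disjoint, nonempty, and countable. Then comeager many tuples of bijections $x_i : \omega \to S(A_i)$ belong to $D_k$. (Here each $S(A_i)$ is given the discrete topology.)

To see the claim: The set of tuples that belong to $U^k_n$ is open. Given injective initial segments of a common length $m$, they lie in the projection of $U^k_n$. So there is a basic open subset of $U^k_n$ containing an extension of them. Each $S(A_i)$ is dense and $Y$ has no isolated points. Hence the initial segments can be continued with unused points of $S(A_i)$ to bijections lying in this basic open set. This proves the claim.

Fix $p_* \in K$ and a Borel injection $r \mapsto p_r$ of $\reals$ into $K \setminus \{p_*\}$. For $a \in {}^\omega\reals$, let $A_a = \{p_*\} \cup \{p_{a(n)} : n \in \omega\}$. By the claim for $k = 1$ and uniformization for comeager sections (\cite{Kechris} Theorem 18.6), there is a Borel map $a \mapsto x_a \in C$ with $\ran x_a = S(A_a)$.

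If $a =^+ b$, then $f(x_a) \E f(x_b)$. Suppose $\neg(a =^+ b)$, and let $B = A_a \cap A_b$, which is nonempty. If $A_a \setminus B$ and $A_b \setminus B$ are both nonempty, apply the claim with $k = 3$ to $B$ and these two sets. This gives two elements of $C$, with ranges $S(A_a)$ and $S(A_b)$, whose images under $f$ are inequivalent. If only one is nonempty, use $k = 2$ in the same way. Hence $\neg(f(x_a) \E f(x_b))$, and $a \mapsto f(x_a)$ is the desired reduction.
\end{proof}

\section{Pinned Cardinals in the Cohen Model}\label{cohen}

This section works in $\mathsf{ZFC}$. The Cohen reals below will be indexed by finite sets of indiscernibles. So Lemma \ref{generic dichotomy} must first be extended from sequences to arrays.

\begin{definition}
Let $Z$ be the space of functions $z$ from the nonempty finite subsets of $\omega$ to $\cantor$, with the product topology. A permutation $\rho$ of $\omega$ acts on $Z$ by $(\rho z)(\rho[s]) = z(s)$.
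\end{definition}

\begin{lemma}\label{array dichotomy}
Let $E$ be Borel, and let $B \subseteq Z$ be an invariant comeager Borel set. Suppose $h : B \to \reals$ is Borel and $h(\rho z) \E h(z)$ for all $z \in B$ and all permutations $\rho$. Then either ${=^+} \leq_B E$ or $h$ maps a comeager set into one $E$-class.
\end{lemma}

\begin{proof}
Let $J$ be the set of pairs $(k,a)$ where $k \in \omega$ and $a$ is a finite set of binary strings. Let $Y = \omega \times \cantor \times {}^J2$. For $x \in {}^\omega Y$, write $x(i) = (n_i,v_i,T_i)$. Let $O_*$ be the dense $G_\delta$ set of $x$ for which the $v_i$ are pairwise distinct. For $x \in O_*$ and nonempty finite $s \subseteq \omega$, let $i(s)$ be the $i \in s$ for which $(n_i,v_i)$ is lexicographically largest. Define $\Phi : O_* \to Z$ by
$$\Phi(x)(s)(k) = T_{i(s)}\big(k, \{v_j \rest (n_{i(s)} + k) : j \in s\}\big).$$
$\Phi$ is continuous and commutes with permutations of $\omega$.

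Claim: The image of every nonempty open set is somewhere dense. Hence preimages of meager sets are meager.

To see the claim: Let $O$ be a basic open set and $x \in O \cap O_*$. Choose $m$ and $\ell$ so that $O$ constrains only the coordinates $i < m$, constrains $T_i(k,a)$ only for $k < \ell$, and so that $v_0 \rest \ell, \dots, v_{m-1} \rest \ell$ are distinct. Let $z \in Z$ satisfy $z(s) \rest \ell = \Phi(x)(s) \rest \ell$ for all nonempty $s \subseteq m$. Let $m' > m$. It suffices to find $x' \in O \cap O_*$ with $\Phi(x')(s) = z(s)$ for all nonempty $s \subseteq m'$.

Keep all the $v_i$. For $i < m$, keep $n_i$ and the values $T_i(k,a)$ with $k < \ell$. For $m \leq i < m'$, choose $n_i$ larger than every earlier $n_j$ and so large that $v_0 \rest n_i, \dots, v_{m'-1} \rest n_i$ are distinct. Then $i(s) = \max s$ whenever $s \subseteq m'$ and $s \not\subseteq m$. Consider the pairs $(s,k)$ with $s \subseteq m'$ such that $s \not\subseteq m$ or $k \geq \ell$. In the definition of $\Phi$, distinct such pairs consult distinct entries of the $T_i$, and none consults an entry that was kept. Set these entries according to $z$. The remaining pairs have the correct value by the assumption on $z$. This proves the claim.

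Let $C = \Phi^{-1}[B]$, which is comeager. Two elements of $C$ with the same range differ by a permutation. So Lemma \ref{generic dichotomy} applies to $h \circ \Phi$. If $h \circ \Phi$ maps a comeager set into a class $A$, then $h^{-1}[A]$ is nonmeager by the claim. It is also invariant. Any two basic open subsets of $Z$ can be made to meet by a permutation, so $h^{-1}[A]$ is comeager.
\end{proof}

\begin{fact}\label{morley}
(Morley \cite{Morley}) Let $\mathfrak{A}$ be a structure with Skolem functions in a countable language, and suppose it omits a type $\Sigma$. Let $\langle a_\xi : \xi < \beth_{\omega_1} \rangle$ be distinct elements of $\mathfrak{A}$. Then there is an $N \equiv \mathfrak{A}$ which omits $\Sigma$ and is generated by order indiscernibles $\langle b_q : q \in \bbQ \rangle$, where $\bbQ$ is the order of the rationals. Moreover, any formula true of all increasing tuples of the $a_\xi$ is true of all increasing tuples of the $b_q$.
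\end{fact}

For a set $I$, let $\bbC_I$ be the forcing of finite partial functions from $I$ to ${}^{<\omega}2$. It adds Cohen reals indexed by $I$.

\begin{theorem}\label{cohen theorem}
Let $\mu = \beth_{\omega_1}^V$, let $\lambda \geq \mu$, and let $G \subseteq \bbC_\lambda$ be generic over $V$. In $V[G]$, every Borel equivalence relation $E$ satisfies ${=^+} \leq_B E$ or $\kappa(E) \leq \mu$.
\end{theorem}

\begin{proof}
Adding fewer than $\mu$ Cohen reals does not change $\beth_{\omega_1}$. The code of $E$ is added by countably many of the Cohen reals, so one may assume that it belongs to $V$. Work in $V$. Suppose $p \in \bbC_\lambda$ forces that $(\dot\bbP,\tau)$ is a pin which is not equivalent to any pin on a forcing of size less than $\mu$. It suffices to show that ${=^+} \leq_B E$.

For $I \subseteq \lambda$ with $\dom p \subseteq I$, let $\dot\bbD_I$ be the $\bbC_I$-name for $\bbC_{\lambda \setminus I} * \dot\bbP$. Regard $\tau$ as a $\dot\bbD_I$-name.

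Claim 1: If $\dom p \subseteq I$ and $|I| < \mu$, then in $\bbC_I * (\dot\bbD_I \times \dot\bbD_I)$, the condition $p$ forces $\neg(\tau_{\mathrm{left}} \E \tau_{\mathrm{right}})$.

To see the claim: Otherwise there is a generic $G_I \ni p$ and a condition $(d_0,d_1) \in \bbD_I \times \bbD_I$ which forces equivalence over $V[G_I]$. Two mutually generic filters containing $d_0$ can be compared with a third containing $d_1$. So $(\bbD_I \rest d_0, \tau)$ is a pin in $V[G_I]$. By Fact \ref{stern} applied in $V[G_I]$, it is equivalent to a pin on a forcing of size less than $\mu$.

Write $d_0 = (r,\dot u)$. Extend $G_I$ to a $\bbC_\lambda$-generic $G'$ containing $r$. A filter on $\bbP$ containing $u$ and a filter on $\bbD_I \rest d_0$ which are mutually generic over $V[G']$ yield two filters on $\bbD_I \rest d_0$ which are mutually generic over $V[G_I]$. Hence in $V[G']$, the pin $(\bbD_I \rest d_0,\tau)$ is equivalent to $(\bbP \rest u,\tau)$, and so to $(\bbP,\tau)$. This contradicts the choice of $p$ and proves the claim.

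Choose $\theta$ of cofinality greater than $\mu$ so that $V_\theta$ contains all of these objects and is a sufficiently elementary substructure of $V$. Let $\mathfrak{A}$ be $(V_\theta,\in)$ with Skolem functions and with constants for $\lambda$, $\mu$, $p$, $\dot\bbP$, $\tau$, and $\analytic$ codes for $E$ and its complement. Let $\langle X_\xi : \xi < \mu \rangle$ be an increasing chain of elementary substructures of $\mathfrak{A}$, each of size less than $\mu$, with $X_\eta \in X_\xi$ for $\eta < \xi$.

Apply Fact \ref{morley} to this chain and the type of a nonstandard integer. This gives a countable $\omega$-model $N$ generated by indiscernibles $\langle b_q : q \in \bbQ \rangle$. For each Skolem term $t$, one has $N \models t(b_{q_1}, \dots, b_{q_n}) \in b_q$ whenever $q_1 < \dots < q_n < q$. Let
$$\Lambda = \{e : N \models e \in \lambda\} \quad\text{and}\quad I = \{e \in \Lambda : N \models e \in b_0\}.$$
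$N$ satisfies the conclusion of Claim 1 for $b_0 \cap \lambda$.

Each automorphism of $(\bbQ,<)$ induces an automorphism of $N$. A finite $s \subseteq \bbQ$ \emph{supports} $e \in N$ if every automorphism of $\bbQ$ fixing $s$ pointwise fixes $e$. As in Mostowski's ordered model, the intersection of two supports is a support. So $e$ has a least support $s(e)$. Let $\Lambda_0 = \{e \in \Lambda : s(e) = \emptyset\}$. Then $\dom p \subseteq \Lambda_0$. Also $\Lambda_0 \subseteq I$, since the indiscernibles in a term for $e \in \Lambda_0$ can be moved below $b_0$.

Consider all representations $e = t(b_{q_1}, \dots, b_{q_n})$. Let $n(e)$ be the least integer coding the term $t$ together with the order type of $(q_1, \dots, q_n)$ over $s(e)$, for some such representation. Then $n(e)$ is invariant under the automorphisms. Since $\bbQ$ is homogeneous, $e \mapsto (s(e),n(e))$ is injective.

Since $N$ is a countable $\omega$-model, its $\bbC_\lambda$-generic filters correspond to a comeager Borel set of functions $g : \Lambda \to \cantor$. If $g$ is generic and extends $p$, let $c(g)$ be the class given by Fact \ref{class of model} for $N[g]$ and $(\bbP,\tau)$. An element of $c(g)$ can be computed from $g$ in a Borel way. If $\pi$ is one of the automorphisms above, then $g \circ \pi$ is also generic and $c(g \circ \pi) = c(g)$.

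By the Kuratowski--Ulam theorem, fix $g_0 : \Lambda_0 \to \cantor$ extending $p$ with the following property. For comeager many triples $(g',g_1,g_2)$, where $g'$ has domain $I \setminus \Lambda_0$ and $g_1,g_2$ have domain $\Lambda \setminus I$, the triple $(g_0 \cup g', g_1, g_2)$ is generic over $N$ for $\bbC_I \times \bbC_{\lambda \setminus I} \times \bbC_{\lambda \setminus I}$.

Claim 2: The function $g \mapsto c(g_0 \cup g)$, where $g : \Lambda \setminus \Lambda_0 \to \cantor$, is defined on a comeager set and is not constant on any comeager set.

To see the claim: The first part follows from the choice of $g_0$. For a generic triple as above, evaluate $\tau$ on both sides using mutually generic filters. By Claim 1 in $N$, the two reals are inequivalent in an $\omega$-model. The complement of $E$ is $\analytic$, so they are inequivalent in $V$. Thus $c(g_0 \cup g' \cup g_1) \neq c(g_0 \cup g' \cup g_2)$. Given any comeager set, the triple can be chosen with both $g' \cup g_1$ and $g' \cup g_2$ in that set. This proves the claim.

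Identify $\cantor$ with $\cantor \times {}^\omega(\cantor)$. For $z \in Z$, write $z(s) = (u_s,w_s)$. For comeager many $z$, the reals $u_{\{i\}}$ are distinct, and their lexicographic order induces an ordering of $\omega$ isomorphic to $\bbQ$. For such $z$ and an isomorphism $j$ from $\bbQ$ to this ordering, define $g_{z,j} : \Lambda \setminus \Lambda_0 \to \cantor$ by
$$g_{z,j}(e) = w_{j[s(e)]}(n(e)).$$
If $\pi$ is an automorphism of $\bbQ$, then $g_{z,j \circ \pi} = g_{z,j} \circ \pi$, and $\pi$ fixes $\Lambda_0$ pointwise. So neither the genericity of $g_0 \cup g_{z,j}$ nor the class $c(g_0 \cup g_{z,j})$ depends on $j$. If $\rho$ is a permutation of $\omega$, then $g_{\rho z, \rho \circ j} = g_{z,j}$.

Choose $j$ as a Borel function of $\langle u_s \rangle_s$ alone. Let $B$ be the set of $z$ for which $g_0 \cup g_{z,j}$ is defined and generic. Let $h : B \to \reals$ be Borel with $h(z) \in c(g_0 \cup g_{z,j})$. Then $B$ is invariant and $h(\rho z) \E h(z)$. For fixed $\langle u_s \rangle_s$, the map $\langle w_s \rangle_s \mapsto g_{z,j}$ is a projection onto a set of coordinates, since $e \mapsto (s(e),n(e))$ is injective. By Claim 2 and the Kuratowski--Ulam theorem, $B$ is comeager and $h$ does not map a comeager set into one class. Lemma \ref{array dichotomy} gives ${=^+} \leq_B E$.
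\end{proof}

\begin{corollary}\label{characterization}
For a Borel equivalence relation $E$, the following are equivalent:
\begin{enumerate}
\item ${=^+} \leq_B E$.
\item $\kappa(E) > 2^{\aleph_0}$ in every generic extension.
\item $\kappa(E) > 2^{\aleph_0}$ after adding $\beth_{\omega_1}$ Cohen reals.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) implies (2) by absoluteness and Fact \ref{easy direction}. Clearly (2) implies (3). In the extension of (3), $2^{\aleph_0} \geq \beth_{\omega_1}^V$. So (3) implies (1) by Theorem \ref{cohen theorem} and absoluteness.
\end{proof}

Starting from a model of $\mathsf{GCH}$ gives the following.

\begin{corollary}\label{aleph omega one}
It is consistent with $\mathsf{ZFC}$ that every Borel equivalence relation $E$ satisfies exactly one of $\kappa(E) \leq \aleph_{\omega_1}$ and ${=^+} \leq_B E$.
\end{corollary}

\begin{question}
Does $\mathsf{ZFC}$ prove that ${=^+} \leq_B E$ whenever $E$ is Borel and $\kappa(E) > \aleph_{\omega_1}$?
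\end{question}

\section{Diagonalizers and Determinacy}\label{determinacy}

$\mathsf{AD}^+$ does not imply uniformization. Clubs will therefore be given by relations rather than functions.

\begin{definition}
A \emph{closure relation} is a set $W \subseteq \omega \times {}^{<\omega}\reals \times \reals$ all of whose sections $W_{n,s} \subseteq \reals$ are nonempty. Its \emph{club} $\mathcal{C}_W$ is the set of $\sigma \in \ctble$ that meet $W_{n,s}$ for all $n \in \omega$ and $s \in {}^{<\omega}\sigma$.

A \emph{diagonalizer} for an equivalence relation $E$ is a function $c : \mathcal{C}_W \to \reals/E$, for some closure relation $W$, such that $c(\sigma) \cap \sigma = \emptyset$ for all $\sigma \in \mathcal{C}_W$. Its \emph{graph} is
$$\Gamma_c = \{(x,y) \in {}^\omega\reals \times \reals : \ran x \in \mathcal{C}_W \wedge y \in c(\ran x)\}.$$
\end{definition}

The following consequences of $\mathsf{AD}$ will be used freely. Every wellorderable set of reals is countable, and $\omega_1$ is regular. Every real has a sharp. Every relation between Polish spaces with nonempty sections is uniformized by a continuous function on a comeager set.

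\begin{fact}\label{reflection}
(Woodin; see \cite{Larson} and \cite{ST}) Assume $\mathsf{ZF + AD^+}$.
\begin{enumerate}
\item If some $A \subseteq \reals$ has a property expressible in second order arithmetic with a predicate for $A$, then some Suslin set has this property.
\item Assume also $\mathsf{V = L(\mathscr{P}(\reals))}$. Every true $\Sigma_1$ statement about $\reals$ and a real is true in some transitive set which is a surjective image of $\reals$.
\end{enumerate}
\end{fact}

\begin{fact}\label{coding}
$(\mathsf{ZF + AD})$ Let $E$ be an equivalence relation on $\reals$. Then $\omega_1$ injects into $\reals/E$ if and only if there is a $\mathbf{\Sigma}^1_2$ set $A \subseteq \WO \times \reals$ such that:
\begin{enumerate}
\item Every infinite $\alpha < \omega_1$ is the ordertype $|w|$ of $w$ for some $(w,y) \in A$.
\item For all $(w,y),(w',y') \in A$, $y \E y'$ if and only if $|w| = |w'|$.
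\end{enumerate}
\end{fact}

\begin{proof}
This is the Moschovakis coding lemma (\cite{Moschovakis} 7D.5) for the usual prewellordering of $\WO$.
\end{proof}

\begin{lemma}\label{suslin case}
$(\mathsf{ZF + AD^+})$ Suppose $c : \mathcal{C}_W \to \reals/E$ is a diagonalizer and both $W$ and $\Gamma_c$ are Suslin. Then ${=^+} \leq_B E$ or $\omega_1$ injects into $\reals/E$.
\end{lemma}

\begin{proof}
Assume both conclusions fail. Let $S$ be a set of ordinals coding trees that project to $W$ and $\Gamma_c$. Illfoundedness is absolute. So if $M \supseteq L[S]$ is an inner model, then every nonempty section of $W$ or $\Gamma_c$ at a point of $M$ has an element in $M$.

Fix an infinite $\alpha < \omega_1$, and let $Y_\alpha = {}^\omega\alpha$. This is a Polish space without isolated points. For $x \in {}^\omega Y_\alpha$, define
$$\sigma(x) = \bigcup_{n \in \omega} \reals \cap L[S,x(0), \dots, x(n)].$$
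Then $\sigma(x)$ is countable, belongs to $\mathcal{C}_W$, and depends only on $\ran x$. On a comeager set, choose $f(x) \in c(\sigma(x))$ continuously. By Lemma \ref{generic dichotomy}, there is a unique $E$-class $A_\alpha$ such that $c(\sigma(x)) = A_\alpha$ for comeager many $x \in {}^\omega Y_\alpha$.

The next claim says that this definable class is represented by a name over $L[S]$ on a forcing that is countable in $V$.

Claim: Let $\gamma = (2^{|\alpha|})^{L[S]}$, which is countable in $V$. If $\gamma \leq \beta < \omega_1$, then $L[S,y]$ meets $A_\alpha$ for comeager many $y \in Y_\beta$.

To see the claim: Comeager many $x \in {}^\omega Y_\alpha$ are generic over $L[S]$ for the forcing of finite partial functions from $\omega \times \omega$ to $\alpha$. For such $x$, the set $\sigma(x)$ belongs to $L[S,x]$ and has size at most $\gamma$ there. If $k : \omega \to \gamma$ is surjective, then $\sigma(x)$ has an enumeration in $L[S,x,k]$. The section of $\Gamma_c$ at this enumeration is $c(\sigma(x))$. So $L[S,x,k]$ meets $A_\alpha$ for comeager many $(x,k) \in {}^\omega Y_\alpha \times Y_\gamma$.

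Now split $y \in Y_\beta$ recursively into subsequences $k, x(0), x(1), \dots$. Replace by $0$ each value of $k$ outside $\gamma$ and each value of $x(n)$ outside $\alpha$. This defines a continuous open map $y \mapsto (x,k)$ with $(x,k) \in L[y]$. Preimages of comeager sets under this map are comeager, which proves the claim.

Since $\omega_1$ does not inject into $\reals/E$, the map $\alpha \mapsto A_\alpha$ has countable range. So there is an $\alpha$ such that $A_\beta = A_\alpha$ for unboundedly many $\beta < \omega_1$. Take such a $\beta$ above the $\gamma$ of the claim. For comeager many $x \in {}^\omega Y_\beta$, one has $c(\sigma(x)) = A_\beta = A_\alpha$, and $\reals \cap L[S,x(0)] \subseteq \sigma(x)$ meets $A_\alpha$. This contradicts the assumption that $c$ is a diagonalizer.
\end{proof}

\begin{theorem}\label{diagonalizer dichotomy}
$(\mathsf{ZF + AD^+})$ For any equivalence relation $E$ on $\reals$, the following are equivalent:
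\begin{enumerate}
\item $E$ has a diagonalizer.
\item $\omega_1$ injects into $\reals/E$ or ${=^+} \leq_B E$.
\item $\omega_1$ or $\ctble$ injects into $\reals/E$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) implies (2): Consider the following property of a triple $(E,W,\Gamma)$. $E$ is an equivalence relation, $W$ is a closure relation, $\Gamma$ is the graph of a diagonalizer on $\mathcal{C}_W$, no Borel function reduces $=^+$ to $E$, and no $\mathbf{\Sigma}^1_2$ set is as in Fact \ref{coding}. This property involves only quantifiers over reals. If the implication fails for some $E$, then Fact \ref{reflection} gives a triple of Suslin sets with this property. That contradicts Lemma \ref{suslin case}.

(2) implies (3): A reduction of $=^+$ induces an injection of the nonempty countable sets of reals into $\reals/E$. These are in bijection with $\ctble$.

(3) implies (1): Given $\omega_1$ many distinct classes, let $c(\sigma)$ be the first one disjoint from $\sigma$. Now suppose $\iota : \ctble \to \reals/E$ is injective. Let $W_{0,\langle y \rangle} = \reals \setminus \sigma$ whenever $y \in \iota(\sigma)$, and let all other sections of $W$ be $\reals$. If $\sigma \in \mathcal{C}_W$ and $y \in \sigma \cap \iota(\sigma)$, then $\sigma$ meets $\reals \setminus \sigma$, which is impossible. So $\iota \rest \mathcal{C}_W$ is a diagonalizer.
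\end{proof}

\begin{theorem}\label{unpinned AD}
Assume $\mathsf{ZF + AD^+ + V = L(\mathscr{P}(\reals))}$. A $\analytic$ equivalence relation $E$ is unpinned if and only if ${=^+} \leq_B E$ or $\omega_1$ injects into $\reals/E$. A Borel equivalence relation $E$ is unpinned if and only if ${=^+} \leq_B E$.
\end{theorem}

\begin{proof}
Suppose $E$ is unpinned. By the reflection theorem, there is a transitive set $M$ with $\reals \in M$ which satisfies a large finite fragment of $\mathsf{ZF}$ and contains a pair $(\bbP,\tau)$ that is a nontrivial pin in $M$. The existence of such an $M$ is $\Sigma_1$ in $\reals$ and the code of $E$. By Fact \ref{reflection}, one may assume that there is a surjection $\pi : \reals \to M$.

Define a closure relation $W$ whose sections are the sets of $\pi$-codes for witnesses to existential formulas true in $M$, together with the sets $\pi^{-1}[\{y\}]$ at $\langle y \rangle$. The formulas may mention $\bbP$, $\tau$, and the code of $E$. Then for $\sigma \in \mathcal{C}_W$, the set $\pi[\sigma]$ is an elementary substructure of $M$ which contains these parameters and includes $\sigma$. Let $N_\sigma$ be its transitive collapse, and let $c(\sigma)$ be the class that Fact \ref{class of model} assigns to $N_\sigma$ and the image of the pin.

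Suppose $y \in \sigma \cap c(\sigma)$. Then $y \in N_\sigma$. By Mostowski absoluteness, every generic extension of $N_\sigma$ by the image of $\bbP$ satisfies that the value of the name is $E$-related to $y$. So the pin is trivial in $N_\sigma$, and hence in $M$. This is a contradiction. Thus $c$ is a diagonalizer, and Theorem \ref{diagonalizer dichotomy} applies.

For the converse, Fact \ref{easy direction} handles the case ${=^+} \leq_B E$. Suppose $\omega_1$ injects into $\reals/E$. Let $A$ be as in Fact \ref{coding}, and let $z$ be a real coding both $A$ and $E$. By Shoenfield absoluteness, for every infinite $\alpha < \omega_1$, $\Coll(\omega,\alpha)$ forces over $L[z]$ that some $(w,y) \in A$ has $|w| = \alpha$. Since $z^\sharp$ exists, this also holds for $\alpha = \omega_1^V$. Let $\tau \in L[z]$ be a $\Coll(\omega,\omega_1^V)$-name for such a $y$.

Clause (2) of Fact \ref{coding} is $\mathbf{\Pi}^1_2$, so it holds in generic extensions of $V$. Hence $\tau$ gives a pin. Suppose $\tau$ is forced to be $E$-related to $y_0 \in V$. By Shoenfield absoluteness, there is some $(w,y) \in A$ in $V$ with $y \E y_0$. Since $|w| < \omega_1^V$, this contradicts clause (2) in the extension. So $E$ is unpinned.

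Finally, Harrington \cite{Harrington} showed under $\mathsf{AD}$ that there is no $\omega_1$-sequence of distinct Borel sets of bounded rank. So if $E$ is Borel, then $\omega_1$ does not inject into $\reals/E$.
\end{proof}

Under $\mathsf{AD}_\reals$, Solovay \cite{Solovay} defined a normal fine measure on $\ctble$. A set $\mathcal{A}$ has measure one if player II has a winning strategy in the game where the players alternately play finite sets of reals and II wins when their union belongs to $\mathcal{A}$. Theorem \ref{diagonalizer dichotomy} determines the exact additivity of this measure.

\begin{corollary}
Assume $\mathsf{ZF + AD^+ + AD_\reals}$, and let $X$ be any set. Every function from $\ctble$ to $X$ is constant on a set of measure one if and only if neither $\omega_1$ nor $\ctble$ injects into $X$.
\end{corollary}

\begin{proof}
By fineness, neither the identity nor the map $\sigma \mapsto \sup\{|w| : w \in \sigma \cap \WO\}$ is constant on a set of measure one. This gives one direction.

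Conversely, suppose neither injection exists, and let $c : \ctble \to X$. Fix a surjection $\pi : \reals \to \ran c$. By Theorem \ref{diagonalizer dichotomy} applied to the kernel of $\pi$, the set $\mathcal{A} = \{\sigma : c(\sigma) \in \pi[\sigma]\}$ meets every club. Every set of measure one includes a club, namely the nonempty countable sets closed under a winning strategy. So $\mathcal{A}$ has measure one. By normality, there is a real $y$ such that $c(\sigma) = \pi(y)$ for almost all $\sigma$.
\end{proof}

The proofs in this section use Fact \ref{reflection} in an essential way. This leaves the following question.

\begin{question}
Does $\mathsf{ZF + DC + AD}$ alone prove that $=^+$ Borel reduces to every unpinned Borel equivalence relation?
\end{question}

\end{document}
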